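\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\s}[1]{_{(#1)}}
\newcommand{\cop}[1]{{}^{\operatorname{cop}}#1}
\newcommand{\YD}[1]{{}^{#1}_{#1}\mathbf{YD}}
\newcommand{\lmod}[1]{#1\text{-}\mathbf{Mod}}
\newcommand{\tr}{\triangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Drin}{Drin}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Glue}{Glue}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\ide}{Id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
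\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Classifying Galois Objects and 2-Cocycles over the Braided Drinfeld Double}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05; Secondary 17B37, 18M15}
\keywords{Braided Hopf algebras, Galois objects, 2-cocycles, double bosonization, quantum groups}

\begin{document}

\begin{abstract}
We classify the Galois objects, and hence the 2-cocycles up to coboundaries, over the braided Drinfeld double of dually paired Hopf algebras in the category of modules over a quasitriangular Hopf algebra. They correspond to Galois objects over the two Borel parts which agree over the Cartan part, together with an invariant skew pairing with prescribed boundary values. No finiteness, semisimplicity, or non-degeneracy is assumed. We show that the map of second cohomology spaces constructed by Laugwitz is injective and identify its image. For primitively generated Hopf algebras, the possible gluings of two given halves form an affine space. Two halves need not glue at all, even if the double is semisimple. Explicit lists are derived for quantum groups.
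\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Background}

Let $H$ be a quasitriangular Hopf algebra over a field $\Bbbk$, and let $C,B$ be dually paired Hopf algebras in $\lmod{H}$. Majid's \emph{double bosonization} \cite{Maj}, or \emph{braided Drinfeld double}, is a Hopf algebra $D=\Drin_H(C,B)$ on the vector space $B\otimes C\otimes H$. As for quantum groups, which are the guiding examples, it is generated by two \emph{Borel parts}
$$P=B\rtimes H,\qquad Q=\cop{C}\rtimes H,$$
which intersect in the \emph{Cartan part} $H$.

The set $H^2(D,\Bbbk)$ of $2$-cocycles up to coboundaries controls the cocycle deformations of $D$. It is a subset of the set $\Gal(D)$ of isomorphism classes of Galois objects or, equivalently, of fiber functors on $D$-comodules. Laugwitz \cite{Lau} produced $D$-comodule algebras as crossed products and constructed a map
\begin{equation}\label{laumap}
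H^2_H(B,\Bbbk)\times H^2_H(\cop{C},\Bbbk)\longrightarrow H^2(D,\Bbbk),\qquad (\sigma,\tau)\longmapsto\sigma\circ\tau,
\end{equation}
defined on $H$-linear braided cocycles. He observed that it is not surjective in general; it usually misses the trivial class. Our aim is to describe the whole target.

For $H=\Bbbk$, this was done by Schauenburg \cite{Sch2,Sch3}, who extended a result of Kreimer: a Galois object over a generalized Drinfeld double consists of Galois objects over the two factors and a skew pairing. Bichon and Garc\'ia Iglesias \cite{BG} describe the Galois objects over an arbitrary bicrossed product by twisting maps, and lazy cocycles over such products are treated in \cite{BC}. In these results the two factors intersect trivially, which is not the case for $P$ and $Q$. Particular doubles over abelian groups have been handled separately. Schauenburg treats $u_q(\fr{sl}_2)$ in \cite{Sch2}. Masuoka \cite{Mas}, following G\"unther, classifies the cleft objects over $U_q(\fr g)$ for an invertible Cartan matrix. Cleft objects for finite-dimensional Nichols algebras of diagonal type are constructed in \cite{AG}.

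\subsection{Summary}

A \emph{compatible pair} $(S,T)$ consists of a $P$-Galois object $S$ and a $Q$-Galois object $T$ with a common restriction $Z$ to $H$. The main result, Theorem \ref{mainthm}, is a bijection
\begin{equation}\label{introbij}
\Gal(\Drin_H(C,B))\;\cong\;\coprod_{[S,T]}\Pair(S,T)/\Aut(S,T),
\end{equation}
valid for all $\Bbbk$, $H$, $B$, $C$ and any pairing of $C$ and $B$. Here, $\Pair(S,T)$ is a set of skew pairings of two ordinary Hopf algebras attached to $S$ and $T$. Among all skew pairings, it is cut out by boundary values and a linear invariance condition. The latter is redundant if $H$ is minimal, for example factorizable (Proposition \ref{minimal}). The subset $H^2(D,\Bbbk)$ is the union of the terms in (\ref{introbij}) for which $S\otimes_ZT\cong D$ as comodules. We also obtain generators and relations for all cocycle deformations of $D$ (Corollary \ref{deformations}).

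Thus the problem for the double is reduced to the problem for its Borel parts. These remain as input, since for $H=\Bbbk$ they are arbitrary Hopf algebras. Section \ref{consequences} studies the terms of (\ref{introbij}):
\begin{itemize}
\item The map (\ref{laumap}) is injective. It accounts for one point in each of those terms where $Z$ is trivial and $S,T$ come from $H$-linear cocycles (Theorem \ref{injective}).
\item The set $\Pair(S,T)$ is non-empty if $Z$ is trivial. It is also non-empty if $B,C$ are connected and $H$ is semisimple in characteristic zero (Proposition \ref{existence}).
\item In contrast to the case $H=\Bbbk$, this set can be empty. This happens for a semisimple double over $\mC$, and for Nichols algebras in positive characteristic (Example \ref{counter}).
\item If $B,C$ are primitively generated, each non-empty $\Pair(S,T)$ is an affine space over an explicit space of skew derivations (Theorem \ref{affine}).
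\end{itemize}
As an illustration, Theorem \ref{qgroups} lists $H^2(U_q(\fr g),\Bbbk)$ for any symmetrizable Kac--Moody algebra and generic $q$, as well as $H^2(u_q(\fr g),\mC)$ for simple $\fr g$ under a mild restriction on the order of $q$. Along the way, we extend the crossed product comodule algebras of \cite{Lau} so that all three tensor factors can vary (Corollary \ref{comodalg}).

The use of twisting maps follows \cite{BG}, and the idea of extracting a pairing from commutators is due to Kreimer and Schauenburg. The obstacle to applying that idea here is that $P$ and $Q$ need not commute up to a skew pairing. We use the R-matrix to find Hopf subalgebras $P_+\subseteq P$ and $Q_-\subseteq Q$ which do, and show that they detect the entire gluing.

\subsection{Setup}\label{setup}

All Hopf algebras, braided or not, have a bijective antipode $\cS$. Convolution is denoted by $\ast$, and convolution inverses by $\phi^{-\ast}$. Summation signs are omitted.

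Let $G$ be a Hopf algebra over $\Bbbk$. A \emph{$G$-Galois object} is a non-zero right $G$-comodule algebra $A$, with coaction $\rho(a)=a\s0\otimes a\s1$, such that $\can\colon A\otimes A\to A\otimes G$, $a\otimes b\mapsto ab\s0\otimes b\s1$, is bijective. For a left coideal $I\subseteq G$ we set
$$A[I]:=\rho^{-1}(A\otimes I)\cong A\square_G I.$$
We use the following standard facts, see \cite{Bic} for a survey.

\begin{enumerate}
\item[(G1)] \cite{Ulb} Mapping $A$ to $A\square_G-$ is an equivalence from Galois objects to fiber functors on left $G$-comodules. All morphisms of Galois objects are invertible. The functor $A\square_G-$ is exact, and monoidal via the product of $A$. Hence $A[\Bbbk]=\Bbbk$ and $A[I]A[J]=A[IJ]$, and $A[I]\otimes A[J]\to A[IJ]$ is bijective if $I\otimes J\to IJ$ is. The map $\can$ restricts to a bijection $A\otimes A[I]\to A\otimes I$. For a Hopf subalgebra $G'$, the \emph{restriction} $A[G']$ is $G'$-Galois.

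\item[(G2)] \cite[Section 3]{Sch1} The algebra $L(A)=(A\otimes A^{\operatorname{op}})^{\operatorname{co}G}$ is a Hopf algebra. The coaction
$$\delta(a)=a\s{-1}\otimes a\s0:=a\s0\otimes\can^{-1}(1\otimes a\s1)\in L(A)\otimes A$$
makes $A$ an $L(A)$-$G$-bi-Galois object, and this determines $L(A)$. Every $G$-colinear map $A\to M\otimes A$, for a vector space $M$, equals $(\phi\otimes\ide)\delta$ for a unique linear map $\phi\colon L(A)\to M$. By the formula for $\delta$, $L(A[G'])$ is a Hopf subalgebra of $L(A)$, and the left coactions agree.

\item[(G3)] \cite{DT1} A Galois object is \emph{cleft} if it is isomorphic to $G$ as a comodule. Any such isomorphism $G\to A$ is convolution invertible. If it is unital, the product of $A$ becomes $\kappa\ast m$ for a left $2$-cocycle $\kappa$, and $L(A)$ becomes $G^\kappa=(G,\kappa\ast m\ast\kappa^{-\ast})$. As in \cite{Lau}, $H^2(G,\Bbbk)$ consists of classes of \emph{right} $2$-cocycles $\omega$. We identify it with the cleft part of $\Gal(G)$ via $\omega\mapsto(G,\omega^{-\ast}\ast m)$. If $G$ is finite-dimensional or pointed, then $H^2(G,\Bbbk)=\Gal(G)$, see \cite[Section 1.2]{Bic}.
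\end{enumerate}

The left Galois property has a consequence that we refer to as \emph{cancellation}. Let $A_1,\ldots,A_n$ be Galois objects which are subalgebras of one algebra, and let $\phi$ be a multilinear map on $L(A_1)\times\dots\times L(A_n)$. If
$$\phi(a^1\s{-1},\ldots,a^n\s{-1})\otimes a^1\s0\cdots a^n\s0=0\qquad\text{for all }a^i\in A_i,$$
then $\phi=0$. Indeed, for $l\in L(A_n)$ we can write $l\otimes1=a\s{-1}\otimes a\s0a'$ with $a\otimes a'\in A_n\otimes A_n$. Multiply by $a'$ on the right and use induction.

A \emph{skew pairing} of Hopf algebras is a bilinear form $\lambda$ with $\lambda(1,-)=\eps$, $\lambda(-,1)=\eps$, and
$$\lambda(uu',v)=\lambda(u',v\s1)\lambda(u,v\s2),\qquad \lambda(u,vv')=\lambda(u\s1,v)\lambda(u\s2,v').$$
A \emph{twisting map} of algebras $E,F$ is a linear map $\psi\colon F\otimes E\to E\otimes F$ with $\psi(1\otimes e)=e\otimes1$, $\psi(f\otimes1)=1\otimes f$, and
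$$\psi(\ide\otimes m)=(m\otimes\ide)(\ide\otimes\psi)(\psi\otimes\ide),\qquad \psi(m\otimes\ide)=(\ide\otimes m)(\psi\otimes\ide)(\ide\otimes\psi).$$
It defines an algebra $E\otimes_\psi F$ in which $fe=\psi(f\otimes e)$.

Finally, we recall the double in the conventions of \cite[Sections 3.1--3.2]{Lau}. Write $R=R^{(1)}\otimes R^{(2)}$ for the R-matrix of $H$ and $R^{-(1)}\otimes R^{-(2)}$ for its inverse. Braided coproducts are denoted by $b_{[1]}\otimes b_{[2]}$. The pairing $\ev\colon C\otimes B\to\Bbbk$ is $H$-linear, pairs units with counits, and satisfies
$$\ev(cc',b)=\ev(c',b_{[1]})\ev(c,b_{[2]}),\qquad\ev(c,bb')=\ev(c_{[2]},b)\ev(c_{[1]},b').$$
The Hopf algebra $D$ is generated by the algebras $B,C$ and the Hopf subalgebra $H$. Its coproduct is given by
$$b\s1\otimes b\s2=b_{[1]}R^{(2)}\otimes R^{(1)}\tr b_{[2]},\qquad c\s1\otimes c\s2=R^{-(1)}c_{[2]}\otimes R^{-(2)}\tr c_{[1]}.$$
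The relations are $hx=(h\s1\tr x)h\s2$ for $x$ in $B$ or $C$, and
\begin{equation}\label{drinrel}
c\s1b\s1\ev(c\s2,b\s2)=(R^{-(1)}\tr b_{[2]})(R^{-(2)}\tr c_{[1]})\ev(c_{[2]},b_{[1]}).
\end{equation}
Multiplication $B\otimes C\otimes H\to D$ is bijective.

\section{Gluing Galois Objects along the Cartan Part}\label{gluing}

In this section, we describe the Galois objects over a double with trivial pairing by twisting maps. We then show that the pairing can always be removed by a cocycle twist.

\subsection{Gluing Maps}

Until Section \ref{twistsect}, $H$ is any Hopf algebra. For a Yetter--Drinfeld module $V\in\YD{H}$, with coaction $v\mapsto v^{(-1)}\otimes v^{(0)}$, and an $H$-module $M$, set
$$\Psi_{V,M}(v\otimes m)=v^{(-1)}\tr m\otimes v^{(0)}.$$
This isomorphism is natural in $M$ with respect to \emph{all} $H$-linear maps.

A \emph{commuting triple} $(H,X,Y)$ consists of $H$ and Hopf algebras $X,Y$ in $\YD{H}$ with $\Psi_{X,Y}\Psi_{Y,X}=\ide$. The braided tensor product $N=X\otimes Y$ is then a Hopf algebra in $\YD{H}$. We form the bosonizations
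$$P=X\rtimes H,\qquad Q=Y\rtimes H,\qquad D_0=N\rtimes H,$$
and write $\pi\colon D_0\to H$ for the projection. Note that $X,Y,N$ are left coideal subalgebras of $D_0$.

If $Z$ is $H$-Galois and $E$ is an $L(Z)$-module algebra, then $E\rtimes Z$ denotes the algebra on $E\otimes Z$ with
\begin{equation}\label{smash}
ze=(z\s{-1}\tr e)z\s0.
\end{equation}

\begin{lemma}\label{smashlemma}
Let $S$ be a $P$-Galois object, $Z=S[H]$, and $E=S[X]$. Then $(z\otimes z')\tr e=zez'$ makes $E$ an $L(Z)$-module algebra, and $S=E\rtimes Z$. The same holds for $Q$ and $D_0$.
\end{lemma}
\begin{proof}
The algebra $E$ consists of the coinvariants of $(\ide\otimes\pi)\rho$. It is therefore stable under the stated action. Equation (\ref{smash}) follows from the formula for $\delta$ and $m\can^{-1}(1\otimes h)=\eps(h)$. By (G1), $E\otimes Z\to S$ is bijective. Applying (\ref{smash}) to $zee'$ and using cancellation gives the module algebra axiom.
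\end{proof}

\begin{definition}
A \emph{compatible pair} $(S,T)$ consists of a $P$-Galois object $S$, a $Q$-Galois object $T$, and an identification $S[H]=T[H]$ of $H$-Galois objects. An isomorphism of compatible pairs is a pair of isomorphisms respecting the identifications. We always write
$$Z=S[H]=T[H],\qquad K=L(Z),\qquad E=S[X],\qquad F=T[Y].$$
For a $K$-linear twisting map $\psi\colon F\otimes E\to E\otimes F$, the algebra $A_\psi=(E\otimes_\psi F)\rtimes Z$ contains $S$ and $T$. We call $\psi$ a \emph{gluing map} if
\begin{equation}\label{gluecond}
\rho(f)\rho(e)=m(\rho\otimes\rho)\psi(f\otimes e)\quad\text{in }A_\psi\otimes D_0,\qquad\forall f\in F,\ e\in E.
\end{equation}
The set of gluing maps is denoted by $\Glue(S,T)$.
\end{definition}

For $H=\Bbbk$, the next statement is a case of the description in \cite{BG}.

\begin{proposition}\label{glueprop}
The assignment $\psi\mapsto A_\psi$ induces a bijection
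$$\coprod_{[S,T]}\Glue(S,T)/\Aut(S,T)\longrightarrow\Gal(D_0),$$
where $[S,T]$ runs over the isomorphism classes of compatible pairs. Moreover, $A_\psi[P]=S$ and $A_\psi[Q]=T$.
\end{proposition}
\begin{proof}
The algebra $A_\psi$ is the amalgamated free product of $S$ and $T$ over $Z$, modulo the relations $fe=m\psi(f\otimes e)$. So (\ref{gluecond}) says that the two coactions extend to a $D_0$-comodule algebra structure on $A=A_\psi$. Extending scalars from $S$ and from $T$ in (G1), we find that $\can$ gives bijections $A\otimes E\to A\otimes X$ and $A\otimes T\to A\otimes Q$. As $A=E\otimes T$, the canonical map of $A$ is the composite
$$A\otimes E\otimes T\longrightarrow A\otimes X\otimes T\longrightarrow A\otimes X\otimes Q\longrightarrow A\otimes D_0$$
of three bijections. Thus $A$ is Galois. The inclusions $S\subseteq A[P]$ and $T\subseteq A[Q]$ are morphisms of Galois objects, hence equalities.

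Conversely, let $A$ be $D_0$-Galois and $(S,T)=(A[P],A[Q])$. By (G1) and Lemma \ref{smashlemma}, $A=A[N]\rtimes Z$, and the $K$-module algebra $A[N]$ factorizes as $E\otimes F$. Hence $A=A_\psi$ for a unique $K$-linear twisting map $\psi$, and (\ref{gluecond}) holds. Finally, isomorphisms $A_\psi\to A_{\psi'}$ are the same as isomorphisms of compatible pairs carrying $\psi$ to $\psi'$.
\end{proof}

\subsection{Trivializing the Cartan Part}

For an $H$-Galois object $Z$ with $K=L(Z)$, the functor $M\mapsto M_Z:=Z\square_HM$ is a monoidal equivalence from left $H$-comodules to left $K$-comodules. On centers, it induces a braided equivalence $\YD{H}\simeq\YD{K}$, see \cite[Section 6]{Bic}. Hence $(K,X_Z,Y_Z)$ is again a commuting triple.

\begin{lemma}\label{transport}
The groupoids of Galois objects over $N\rtimes H$ and over $N_Z\rtimes K$ are equivalent, and likewise with $X$, $Y$, or $\Bbbk$ in place of $N$. These equivalences commute with restriction and send $Z$ to $K$.
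\end{lemma}
\begin{proof}
A left $N\rtimes H$-comodule is a left $N$-comodule in the category of $H$-comodules. Tensor products are formed using the half-braiding of $N$ in this category. So $(-)_Z$ induces monoidal equivalences of the comodule categories of the bosonizations, compatibly with the inclusions. Now apply (G1).
\end{proof}

When working with commuting triples, we may therefore assume $Z=H$, so that $K=H$. Let $\cC$ be the category of $H$-modules $M$ with an $H$-linear right coaction $\varrho\colon M\to M\otimes N$. It is monoidal, with
$$\varrho_{M\otimes M'}=(\ide\otimes\ide\otimes m_N)(\ide\otimes\Psi_{N,M'}\otimes\ide)(\varrho\otimes\varrho).$$

\begin{lemma}\label{inC}
Let $Z=H$. Then $E$ is an algebra in $\cC$, with coaction $\varrho(e)=e_{[0]}\otimes e_{[1]}\in E\otimes X$ determined by
$$\rho(e)=e_{[0]}\,{e_{[1]}}^{(-1)}\otimes{e_{[1]}}^{(0)},$$
and similarly for $F$. The gluing maps are the twisting maps $F\otimes E\to E\otimes F$ which are morphisms in $\cC$.
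\end{lemma}
\begin{proof}
We have $\rho(E)\subseteq S\square_HX=E\otimes(H\square_HX)$, so $\varrho$ is well-defined. It is the coaction induced on $E\cong S/S\ker\eps_H$ by the quotient $H$-module coalgebra $X\cong P/P\ker\eps_H$. Hence it is coassociative, counital, and $H$-linear.

For an $H$-module algebra $M$, give $M\otimes N$ the product twisted by $\Psi_{N,M}$. Then
$$M\otimes N\longrightarrow(M\rtimes H)\otimes D_0,\qquad m\otimes n\longmapsto mn^{(-1)}\otimes n^{(0)},$$
is an injective algebra map. For $M=E$, this shows that $\varrho$ is multiplicative. For $M=E\otimes_\psi F$, it turns (\ref{gluecond}) into $(\psi\otimes\ide)\varrho_{F\otimes E}=\varrho_{E\otimes F}\psi$.
\end{proof}

\subsection{The Double as a Cocycle Twist}\label{twistsect}

Now let $H$ be quasitriangular and $C,B$ as in Section \ref{setup}. Denote the inverse braiding of $\lmod{H}$ by
$$t_{M,M'}(m\otimes m')=R^{-(1)}\tr m'\otimes R^{-(2)}\tr m.$$
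Put $X=B$, with coaction $x\mapsto R^{(2)}\otimes R^{(1)}\tr x$. Put $Y=\cop{C}$, with coproduct $t_{C,C}\Delta_C$ and coaction $y\mapsto R^{-(1)}\otimes R^{-(2)}\tr y$. Then
\begin{equation}\label{tPsi}
\Psi_{X,M}=t_{M,X}^{-1},\qquad\Psi_{Y,M}=t_{Y,M}.
\end{equation}
So $(H,X,Y)$ is a commuting triple, and $P,Q$ are the Borel parts of $D$.

For an $H$-linear map $\phi\colon N\otimes N\to\Bbbk$, define $\widetilde\phi(nh,n'h')=\phi(n,h\tr n')\eps(h')$. The map $nh\otimes n'h'\mapsto n\otimes(h\tr n')\eps(h')$ is a coalgebra map from $D_0\otimes D_0$ to the braided tensor product $N\otimes N$. Hence $\phi\mapsto\widetilde\phi$ preserves convolution. Expanding the coproduct of $D_0$ also shows that
\begin{equation}\label{bosontwist}
(D_0,\widetilde\phi\ast m)=(N,\phi\ast m_N)\rtimes H.
\end{equation}

The next result is known for $H=\Bbbk$ \cite{DT2} and for quantum groups \cite{Mas}. It is a two-sided form of the relation between Heisenberg and Drinfeld doubles in \cite[Section 4.4]{Lau}. We include a proof to fix conventions.

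\begin{proposition}\label{kappa}
Let $\kappa_0=\eps_X\otimes\ev\otimes\,\eps_Y$ and $\kappa=\widetilde{\kappa_0}$. Then $\kappa$ is a left $2$-cocycle over $D_0$ which is trivial on $P\otimes D_0$ and on $D_0\otimes Q$, and $D=D_0^\kappa$.
\end{proposition}
\begin{proof}
The braided Heisenberg double \cite[Section 3.3]{Lau} is given by the $H$-linear twisting map
$$\psi_{\ev}=t_{Y,X}(\ide\otimes\ev\otimes\ide)(\Delta_C\otimes\Delta_B)=(\ev\otimes\, t_{Y,X})\Delta_{Y\otimes X},$$
where the second equality is naturality of $t$ with respect to $\ev$. The map $t=t_{Y,X}\colon Y\otimes X\to N$ is the restriction of $m_N$ and thus a coalgebra map. Therefore $\Delta_N\psi_{\ev}=(\psi_{\ev}\otimes t)\Delta_{Y\otimes X}$. By Lemma \ref{inC}, $\psi_{\ev}\in\Glue(P,Q)$.

The Galois object $A_{\psi_{\ev}}$ equals $D_0$ as a comodule. By (G3), its product is $\kappa\ast m$ for a left $2$-cocycle $\kappa$. Applying the counit gives $\kappa=\widetilde{\kappa_0}$, which is trivial on the stated subcoalgebras. Hence the products in $P$, in $Q$, and of $P$ with $Q$ are unchanged in $D_0^\kappa$. The product $m^\kappa$ of $D_0^\kappa$ satisfies $m^\kappa\ast\kappa=\kappa\ast m$. On $c\otimes b$, this is (\ref{drinrel}). We obtain a Hopf algebra map $D\to D_0^\kappa$ which is the identity on $B\otimes C\otimes H$.
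\end{proof}

Consequently, the comodule categories of $D$ and $D_0$ are monoidally equivalent. A $D$-Galois object $A$ corresponds to the $D_0$-Galois object
\begin{equation}\label{circ}
A^\circ=\bigl(A,\ a\otimes b\mapsto a\s0b\s0\,\kappa(a\s1,b\s1)\bigr).
\end{equation}
This correspondence does not change the compatible pair $(S,T)$, the product map $S\otimes T\to A$, or the Hopf algebra $L(A)$.

\begin{corollary}\label{comodalg}
Let $A$ be a left $B$-comodule algebra in $\lmod{H}$, let $A'$ be a left $\cop{C}$-comodule algebra in $\lmod{H}$ with the inverse braiding, and let $U$ be a left $H$-comodule algebra. Then $(A\otimes_\psi A')\rtimes U$ is a left $D$-comodule algebra, where
$$\psi=(\ev\otimes\, t_{A',A})(\ide\otimes t_{A',B}\otimes\ide)(\delta_{A'}\otimes\delta_A).$$
\end{corollary}
\begin{proof}
Regard $A$ and $A'$ as Yetter--Drinfeld modules in the same way as $X$ and $Y$, respectively. The double braiding of $A$ or $X$ with $A'$ or $Y$ is the identity. So $A\otimes_tA'$ is a left $N$-comodule algebra in $\YD{H}$, and its bosonization $(A\otimes_tA')\rtimes U$ is a left $D_0$-comodule algebra. Twisting by $\kappa$ replaces $t$ by $\psi$.
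\end{proof}

Taking $A'=\cop{C}$ and $U=H$ gives the comodule algebra $A\rtimes\cop{C}\rtimes H$ of \cite[Section 3.4]{Lau}.

\section{Classification by Skew Pairings}\label{classification}

In this section, we identify gluing maps with scalar-valued pairings. We keep the setting of Section \ref{twistsect}.

\subsection{Commuting Hopf Subalgebras}

Let $H_-$ and $H_+$ be the smallest subspaces of $H$ with $R\in H_-\otimes H_+$. They are finite-dimensional Hopf subalgebras by \cite{Rad}. As $R$ is a non-degenerate tensor in $H_-\otimes H_+$, there is a unique form $r\colon H_-\otimes H_+\to\Bbbk$ such that
$$r(g,R^{(2)})R^{(1)}=g,\qquad r(R^{(1)},h)R^{(2)}=h,\qquad\forall g\in H_-,\ h\in H_+.$$
The identities $(\Delta\otimes\ide)R=R_{13}R_{23}$ and $(\ide\otimes\Delta)R=R_{13}R_{12}$ say that $r$ is a skew pairing. Its convolution inverse is $r(\cS^{-1}\otimes\ide)$. Since $R^{-1}=(\cS\otimes\ide)R$, the coactions of $X$ and $Y$ take values in $H_+$ and $H_-$, respectively, and
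\begin{equation}\label{raction}
g\tr x=r(g,x^{(-1)})x^{(0)},\qquad h\tr y=r^{-\ast}(y^{(-1)},h)y^{(0)}
\end{equation}
for $g\in H_-$, $h\in H_+$. Thus we have Hopf subalgebras
$$P_+=X\rtimes H_+\subseteq P,\qquad Q_-=Y\rtimes H_-\subseteq Q.$$
We extend $r$ along $\pi\otimes\pi$ to a skew pairing of $Q_-$ and $P_+$.

Let $A_-$ and $A_+$ be Galois objects over Hopf subalgebras of $Q_-$ and $P_+$, respectively. Assume that both are subalgebras of one algebra. For a bilinear form $\lambda$ on $L(A_-)\times L(A_+)$, consider the relation
\begin{equation}\label{star}
a\s0b\s0\,r(a\s1,b\s1)=\lambda(a\s{-1},b\s{-1})\,b\s0a\s0,\qquad a\in A_-,\ b\in A_+.
\end{equation}
Call a subspace of $A_\pm$ \emph{stable} if it is a subcomodule for both $\delta$ and $(\ide\otimes\pi)\rho$.

\begin{lemma}\label{mult}$~$
\begin{enumerate}
\item[(i)] Let $\lambda$ be a skew pairing, and let $U,U'\subseteq A_-$ and $V,V'\subseteq A_+$ be stable. If (\ref{star}) holds on $U\times V$ and $U'\times V$, then it holds on $UU'\times V$. If it holds on $U\times V$ and $U\times V'$, then it holds on $U\times VV'$.
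\item[(ii)] At most one form $\lambda$ satisfies (\ref{star}) on $A_-\times A_+$, and such a form is a skew pairing.
\end{enumerate}
\end{lemma}
\begin{proof}
Using that $r$ is a skew pairing and then applying (\ref{star}) twice, the left hand sides of (\ref{star}) for $(aa',b)$ and for $(a,bb')$ are
\begin{align*}
a\s0a'\s0b\s0\,r(a'\s1,b\s1)r(a\s1,b\s2)&=\lambda(a'\s{-1},b\s{-2})\lambda(a\s{-1},b\s{-1})\,b\s0a\s0a'\s0,\\
a\s0b\s0b'\s0\,r(a\s1,b\s1)r(a\s2,b'\s1)&=\lambda(a\s{-2},b\s{-1})\lambda(a\s{-1},b'\s{-1})\,b\s0b'\s0a\s0.
\end{align*}
This proves (i). Part (ii) follows by cancellation from (\ref{star}), from these two equations, and from the cases $a=1$ and $b=1$.
\end{proof}

\begin{lemma}\label{commute}
In $D_0$, we have $u\s1v\s1\,r(u\s2,v\s2)=r(u\s1,v\s1)\,v\s2u\s2$ for all $u\in Q_-$, $v\in P_+$.
\end{lemma}
\begin{proof}
This is (\ref{star}) for $A_-=Q_-$, $A_+=P_+$, and $\lambda=r$. By Lemma \ref{mult}(i), it suffices to check four cases. Let $g\in H_-$, $h\in H_+$, $x\in X$, $y\in Y$. For $(g,h)$, apply $r(-,h)\otimes\ide$ to $R\Delta(g)=\Delta^{\operatorname{op}}(g)R$. The other three cases read
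$$gx=r(g\s1,x^{(-1)})x^{(0)}g\s2,\qquad yh=r(y^{(-1)},h\s1)h\s2y^{(0)},\qquad yx=r(y^{(-1)},x^{(-1)})x^{(0)}y^{(0)}.$$
They follow from (\ref{raction}), the smash product relations, and $yx=(y^{(-1)}\tr x)y^{(0)}$.
\end{proof}

\begin{lemma}\label{commutator}
Let $(G,G_-,G_+)$ be one of $(D_0,Q_-,P_+)$, $(P,H_-,P_+)$, $(Q,Q_-,H_+)$. Let $A$ be $G$-Galois and $A_\pm=A[G_\pm]$. Then (\ref{star}) holds in $A$ for a unique skew pairing $\lambda_A$ of $L(A_-)$ and $L(A_+)$.
\end{lemma}
\begin{proof}
For $l=a\otimes a'\in L(A_-)$ and $l'=b\otimes b'\in L(A_+)$, define
\begin{equation}\label{lambdaA}
\lambda_A(l,l')=r(a\s1,b\s1)\,a\s0b\s0a'b'\in A.
\end{equation}
By Lemma \ref{commute}, the coaction maps this element to
$$a\s0b\s0a'\s0b'\s0\otimes a\s1b\s1r(a\s2,b\s2)a'\s1b'\s1=r(a\s1,b\s1)\,a\s0b\s0a'\s0b'\s0\otimes b\s2a\s2a'\s1b'\s1.$$
Coinvariance of $l$ removes the factor $a\s2a'\s1$, and coinvariance of $l'$ then removes $b\s2b'\s1$. So $\lambda_A(l,l')\in A[\Bbbk]=\Bbbk$. Write $\can^{-1}(1\otimes g)=g^{\langle1\rangle}\otimes g^{\langle2\rangle}$, so that $g^{\langle1\rangle}g^{\langle2\rangle}=\eps(g)$. By the formula for $\delta$,
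$$\lambda_A(a\s{-1},b\s{-1})b\s0a\s0=r(a\s1,b\s1)\,a\s0b\s0\,{a\s2}^{\langle1\rangle}{b\s2}^{\langle1\rangle}{b\s2}^{\langle2\rangle}{a\s2}^{\langle2\rangle}=r(a\s1,b\s1)\,a\s0b\s0.$$
Now apply Lemma \ref{mult}(ii).
\end{proof}

\subsection{The Classification}

For a compatible pair $(S,T)$, put
$$Z_\pm=Z[H_\pm],\qquad S_+=S[P_+]=EZ_+,\qquad T_-=T[Q_-]=FZ_-,$$
$$K_\pm=L(Z_\pm),\qquad L_+=L(S_+)\supseteq K_+,\qquad L_-=L(T_-)\supseteq K_-.$$
The subspaces $E,F,Z_\pm$ are stable. Applied to $S$ and to $T$, Lemma \ref{commutator} gives two \emph{boundary pairings}
$$\lambda_S\colon K_-\otimes L_+\longrightarrow\Bbbk,\qquad\lambda_T\colon L_-\otimes K_+\longrightarrow\Bbbk.$$

\begin{definition}\label{pairdef}
Let $\Pair(S,T)$ be the set of skew pairings $\lambda\colon L_-\otimes L_+\to\Bbbk$ such that
\begin{enumerate}
\item[(a)] $\lambda$ extends $\lambda_S$ and $\lambda_T$;
\item[(b)] the map $\psi_\lambda\colon F\otimes E\to E\otimes F$, $f\otimes e\mapsto\lambda(f\s{-1},e\s{-1})\,e\s0\otimes f\s0$, is $K$-linear.
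\end{enumerate}
\end{definition}

The group $\Aut(S,T)$ acts on this set by transport of structure. We call a braided Hopf algebra \emph{connected} if its coradical is $\Bbbk$.

\begin{theorem}\label{mainthm}
Let $H$ be a quasitriangular Hopf algebra, $C,B$ dually paired Hopf algebras in $\lmod{H}$, and $D=\Drin_H(C,B)$.
\begin{enumerate}
\item[(i)] For a compatible pair $(S,T)$ and $\lambda\in\Pair(S,T)$, there is a $D$-Galois object $A(S,T,\lambda)=S\otimes_ZT$, with restrictions $S$ and $T$, in which
\begin{equation}\label{mainrel}
f\s0e\s0\ev(f\s1,e\s1)=\lambda(f\s{-1},e\s{-1})\,e\s0f\s0,\qquad\forall f\in F,\ e\in E.
\end{equation}
This construction gives a bijection
$$\coprod_{[S,T]}\Pair(S,T)/\Aut(S,T)\longrightarrow\Gal(D).$$
\item[(ii)] The class of $A(S,T,\lambda)$ lies in $H^2(D,\Bbbk)$ if and only if $S\otimes_ZT\cong D$ as comodules, a condition independent of $\lambda$. It always holds if $D$ is finite-dimensional or pointed. If $B,C$ are connected, it holds if and only if $Z$ is cleft.
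\end{enumerate}
\end{theorem}
\begin{proof}
(i) We show that $\lambda\mapsto\psi_\lambda$ is a bijection $\Pair(S,T)\to\Glue(S,T)$. Note first that $r$ factors through $\pi\otimes\pi$, so on $F\times E$ the relation (\ref{star}) reads
\begin{equation}\label{starFE}
fe=m\psi_\lambda(f\otimes e).
\end{equation}

Let $\lambda\in\Pair(S,T)$. The skew pairing axioms show that $\psi_\lambda$ is a twisting map. It is $K$-linear by (b), so the algebra $A=A_{\psi_\lambda}$ is defined. In $A$, the relation (\ref{star}) holds on $F\times E$ by construction. By (a), it holds on $F\times Z_+$ and on $Z_-\times S_+$. Lemma \ref{mult}(i) extends it first to $F\times S_+$, and then to $T_-\times S_+$. Using this and Lemma \ref{commute}, we compute
\begin{align*}
\rho(f)\rho(e)&=f\s0e\s0\otimes f\s1e\s1\,r(f\s2,e\s2)\\
&=f\s0e\s0\,r(f\s1,e\s1)\otimes e\s2f\s2\\
&=\lambda(f\s{-1},e\s{-1})\,e\s0f\s0\otimes e\s1f\s1.
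\end{align*}
This is (\ref{gluecond}), so $\psi_\lambda$ is a gluing map and $A$ is $D_0$-Galois. By uniqueness in Lemma \ref{commutator}, $\lambda=\lambda_A$. Hence $\lambda\mapsto\psi_\lambda$ is injective.

Conversely, let $\psi$ be a gluing map and $\lambda=\lambda_{A_\psi}$. Formula (\ref{lambdaA}) shows that $\lambda$ extends $\lambda_S$ and $\lambda_T$. Equation (\ref{starFE}) gives $\psi=\psi_\lambda$, so (b) holds as well.

The bijection is compatible with isomorphisms of pairs. Define $A(S,T,\lambda)$ by $A(S,T,\lambda)^\circ=A_{\psi_\lambda}$, see (\ref{circ}). Since $\kappa$ restricts to $\ev$ on $Y\otimes X$ and is trivial on $X\otimes Y$, (\ref{starFE}) becomes (\ref{mainrel}). Part (i) now follows from Proposition \ref{glueprop}.

(ii) The coaction on $A=S\otimes_ZT$ is the diagonal one, so the first two claims follow from (G3). A colinear isomorphism $D\to A$ restricts to one $H\to Z$. Conversely, let $B,C$ be connected and $Z$ cleft. The coradicals of $P$ and $Q$ lie in $H$. Hence so does the coradical of $D$, which is a quotient coalgebra of $P\otimes Q$. By (G1), $A$ is a coflat, hence injective, comodule. So a cleaving map $H\to Z$ extends to a colinear map $D\to A$. This map is convolution invertible because it is so on the coradical \cite[Lemma 5.2.10]{Mon}. Thus $A$ is cleft \cite{DT1}.
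\end{proof}

For $H=\Bbbk$, conditions (a) and (b) are empty and we recover the theorem of \cite{Sch2}. Condition (b) is redundant in much greater generality.

\begin{proposition}\label{minimal}
If $H=H_+H_-$, for example if $H$ is factorizable, then (a) implies (b) in Definition \ref{pairdef}.
\end{proposition}
\begin{proof}
The formula for $\psi=\psi_\lambda$ also defines twisting maps $T_-\otimes E\to E\otimes T_-$ and $F\otimes S_+\to S_+\otimes F$. Call the resulting algebras $M_-$ and $M_+$. By (a), the subalgebra $E\otimes Z_-$ of $M_-$ is isomorphic to $EZ_-\subseteq S$, and the subalgebra $Z_+\otimes F$ of $M_+$ is isomorphic to $Z_+F=FZ_+\subseteq T$. Therefore $M_\pm=(E\otimes_\psi F)\otimes Z_\pm$, and (\ref{smash}) holds in $M_\pm$ for $z\in Z_\pm$ and all elements of $E$ and $F$. The equality $(zf)e=z(fe)$ gives
$$\psi(z\s{-1}\tr(f\otimes e))\otimes z\s0=z\s{-1}\tr\psi(f\otimes e)\otimes z\s0.$$
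By cancellation, $\psi$ is $K_\pm$-linear. Finally, $Z=Z_+Z_-$ by (G1). As $K$ is spanned by the coefficients of $\delta(Z)$, we have $K=K_+K_-$.
\end{proof}

Every cocycle deformation of $D$ has the form $L(A)$ by (G3), so the following describes all of them.

\begin{corollary}\label{deformations}
The Hopf algebra $L(A(S,T,\lambda))$ is the amalgamated free product of $L(S)$ and $L(T)$ over $K$, modulo the relations
$$u\s1v\s1\,\lambda(u\s2,v\s2)=\lambda(u\s1,v\s1)\,v\s2u\s2,\qquad u\in L_-,\ v\in L_+.$$
\end{corollary}
\begin{proof}
We may work with $A=A_{\psi_\lambda}$. Let $L'$ be the algebra with the stated presentation. Apply $\delta$ to (\ref{star}), and use (\ref{star}) again on the left hand side. This gives
$$a\s{-2}b\s{-2}\lambda(a\s{-1},b\s{-1})\otimes b\s0a\s0=\lambda(a\s{-2},b\s{-2})b\s{-1}a\s{-1}\otimes b\s0a\s0.$$
By cancellation, the relations hold in $L(A)$. The resulting map $L'\to L(A)$ is surjective since $A=ST$. Conversely, the relations of $L'$ imply that the left coactions of $S$ and $T$ respect (\ref{starFE}). They therefore define a $D_0$-colinear algebra map $A\to L'\otimes A$. By (G2), it comes from a linear map $L(A)\to L'$, which is multiplicative by cancellation. The composite $L'\to L(A)\to L'$ fixes the generators, so $L'\to L(A)$ is injective.
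\end{proof}

\section{The Structure of the 2-Cocycle Space}\label{consequences}

In this section, we examine the terms in Theorem \ref{mainthm}, using the identification of $\Pair(S,T)$ with $\Glue(S,T)$.

\subsection{Cocycles Induced from the Two Halves}

Let $\sigma$ and $\tau$ be $H$-linear right $2$-cocycles over the braided Hopf algebras $X=B$ and $Y=\cop{C}$. Recall from \cite[Section 4.3]{Lau} that the cocycles cohomologous to $\sigma$ are $\sigma^\beta=\beta^{-\ast}m\ast\sigma\ast(\beta\otimes\beta)$, for $\beta\colon X\to\Bbbk$ unital, $H$-linear, and convolution invertible. The map (\ref{laumap}) is defined in \cite[Section 4.4]{Lau} by
\begin{equation}\label{lauformula}
(\sigma\circ\tau)(bhc,b'h'c')=\sigma(b,hR^{-(1)}\tr b'_{[2]})\ev(c_{[2]},b'_{[1]})\,\tau(R^{-(2)}\tr c_{[1]},h'\tr c').
\end{equation}
Put $E_\sigma=(X,\sigma^{-\ast}\ast m)$ and $F_\tau=(Y,\tau^{-\ast}\ast m)$.

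\begin{theorem}\label{injective}
The class of $\sigma\circ\tau$ corresponds to the compatible pair $(E_\sigma\rtimes H,F_\tau\rtimes H)$ with the gluing map $t_{Y,X}$. The map (\ref{laumap}) is injective.
\end{theorem}
\begin{proof}
The map $\theta=\ide\otimes t_{Y,X}\otimes\ide\colon N\otimes N\to(X\otimes X)\otimes(Y\otimes Y)$ is an isomorphism of braided tensor product coalgebras, and $m_N=(m\otimes m)\theta$. Let $\eta=(\sigma\otimes\tau)\theta$. Then $\kappa_0\ast\eta=(\sigma\otimes\tau)(\ide\otimes\psi_{\ev}\otimes\ide)$. Writing $bhc=b(h\s1\tr c)h\s2$ and using that $\psi_{\ev}$ and $\tau$ are $H$-linear, we see that (\ref{lauformula}) says $\sigma\circ\tau=\kappa\ast\widetilde\eta$. By (G3) and (\ref{circ}), the associated $D_0$-Galois object has the product
$$(\widetilde\eta^{-\ast}\ast\kappa^{-\ast})\ast(\kappa\ast m\ast\kappa^{-\ast})\ast\kappa=\widetilde\eta^{-\ast}\ast m.$$
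We have $\eta^{-\ast}\ast m_N=((\sigma^{-\ast}\ast m)\otimes(\tau^{-\ast}\ast m))\theta$. So by (\ref{bosontwist}) this object is $(E_\sigma\otimes_tF_\tau)\rtimes H$.

If $\sigma\circ\tau$ and $\sigma'\circ\tau'$ are cohomologous, restriction gives an isomorphism $\gamma\colon E_\sigma\rtimes H\to E_{\sigma'}\rtimes H$ of $P$-Galois objects. On $H$, it has the form $h\mapsto\chi(h\s1)h\s2$ for a character $\chi$. The product of $E_{\sigma'}$ is $H$-linear, and hence also colinear for the coaction defined by $R$. Therefore
$$xh\longmapsto\chi^{-\ast}(x^{(-1)}h\s1)\,x^{(0)}h\s2$$
is an algebra automorphism of $E_{\sigma'}\rtimes H$. It is $P$-colinear, being equal to $(\chi^{-\ast}\pi\otimes\ide)\Delta_P$. After composing with it, we may assume $\gamma|_H=\ide$.

Now $\gamma$ restricts to an isomorphism $E_\sigma\to E_{\sigma'}$ of algebras in $\cC$. It equals $\beta\ast\ide$, where $\beta=\eps\gamma|_X$ is unital, $H$-linear, and convolution invertible. Applying $\eps$ to the multiplicativity of $\gamma$ gives $\sigma^{-\ast}\ast\beta m=(\beta\otimes\beta)\ast\sigma'^{-\ast}$, that is, $\sigma'=\sigma^\beta$. The same argument applies to $\tau$ and $\tau'$.
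\end{proof}

\subsection{Existence of Gluings}

We will use the following observation for a commuting triple with $Z=H$. Let $X'\subseteq X''$ be Yetter--Drinfeld submodules of $X$ such that $\Delta_X(x)\in1\otimes x+X\otimes X'$ for all $x\in X''$. Both are left coideals of $P$, and the coaction on $X''/X'$ takes values in $H$. By exactness in (G1), there is an $H$-linear isomorphism
\begin{equation}\label{layers}
S[X'']/S[X']\cong H\square_H(X''/X')\cong X''/X',\qquad e\longmapsto\bar e,
\end{equation}
determined by $\varrho(e)\equiv1\otimes\bar e$ modulo $E\otimes X'$. The same holds for $Y$.

\begin{proposition}\label{existence}
For a compatible pair $(S,T)$ over $\Drin_H(C,B)$, the set $\Pair(S,T)$ is non-empty in each of the following cases:
\begin{enumerate}
\item[(i)] $Z\cong H$;
\item[(ii)] $B,C$ are connected and $K$ is semisimple.
\end{enumerate}
If $\operatorname{char}\Bbbk=0$ and $H$ is semisimple, then $K$ is always semisimple.
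\end{proposition}
\begin{proof}
(i) By naturality, $t_{F,E}$ is an $H$-linear twisting map. Using (\ref{tPsi}), we compute
\begin{align*}
\varrho_{E\otimes F}\,t_{F,E}&=(\ide\otimes t_{F,X}^{-1}\otimes\ide)\,t_{F\otimes Y,E\otimes X}\,(\varrho\otimes\varrho)\\
&=(t_{F,E}\otimes t_{Y,X})(\ide\otimes t_{Y,E}\otimes\ide)(\varrho\otimes\varrho)=(t_{F,E}\otimes\ide)\varrho_{F\otimes E}.
\end{align*}
So $t_{F,E}$ is a gluing map by Lemma \ref{inC}.

(ii) By Lemma \ref{transport}, we may work with a commuting triple in which $Z=H$ is semisimple and $X,Y$ are connected. Choose an $H$-linear map $\beta\colon E\to\Bbbk$ with $\beta(1)=1$. Then $(\beta\otimes\ide)\varrho\colon E\to X$ is a unital morphism in $\cC$. The coradical filtration $X_n=\ker(X\to(X/\Bbbk)^{\otimes(n+1)})$ consists of Yetter--Drinfeld submodules. Our morphism induces the bijections (\ref{layers}) from $S[X_n]/S[X_{n-1}]$ to $X_n/X_{n-1}$, so it is bijective.

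We can thus identify $E=X$ and $F=Y$ as objects of $\cC$, equipped with new $H$-linear products and the same units. The map $\Psi_{Y,X}=\Psi_{X,Y}^{-1}$ is a morphism in $\cC$, since it is the gluing map of $D_0$. It is compatible with the new product on $X$ by naturality of $\Psi_{Y,-}$, and with the new product on $Y$ by naturality of $\Psi_{X,-}$. Hence it is a gluing map for $(S,T)$.

The last claim holds because cosemisimplicity passes from $H$ to $K$ and, for finite-dimensional Hopf algebras in characteristic zero, is equivalent to semisimplicity \cite{LR}.
\end{proof}

Neither hypothesis in (ii) can be omitted.

\begin{example}\label{counter}
Let $H$ be the Drinfeld double of a finite-dimensional Hopf algebra $J$. It is a cocycle deformation of $J^{*\operatorname{cop}}\otimes J$ \cite{DT2}, so there is an $H$-Galois object $Z$ with $L(Z)=J^{*\operatorname{cop}}\otimes J$. For $u\in J$, put $\hat u(z)=(u\otimes\eps)(z\s{-1})z\s0$. This embeds $J$ into the algebra of colinear endomorphisms of $Z$. Grouplike elements give automorphisms, and primitive elements give derivations. In both examples below, $B=C$ is self-dual with trivial $H$-action, so $D_0=B\otimes C\otimes H$.

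(1) Let $\Bbbk=\mC$ and $B=\mC[\mZ/2]$, generated by the grouplike element $x$. Let $J=\mC S_3$, and let $u,v$ be distinct transpositions. Define $S=Z\oplus Ze$ by $e^2=1$, $ez=\hat u(z)e$, and $\rho(e)=e\otimes x$. Define $T=Z\oplus Zf$ in the same way using $v$. The canonical maps are surjective, and so bijective by dimension. Thus $(S,T)$ is a compatible pair. In a gluing, $efe^{-1}f^{-1}$ would be coinvariant, hence a scalar. This forces $\hat u\hat v=\hat v\hat u$, a contradiction. So $\Pair(S,T)=\emptyset$, although $D$ and $K$ are semisimple.

(2) Let $\operatorname{char}\Bbbk=p>0$, and let $B=\Bbbk[x]/(x^p)$ with $x$ primitive, which is a Nichols algebra. Let $J$ be the restricted enveloping algebra of $\fr{sl}_2$, with standard nilpotent generators $u,v$. As $\hat u^p=0$, we can form $S=Z[e;\hat u]/(e^p)$ with $\rho(e)=e\otimes1+1\otimes x$, and likewise $T=Z[f;\hat v]/(f^p)$. This is a compatible pair, as in (1). In a gluing, $[e,f]$ would be a scalar, which forces $[\hat u,\hat v]=0$. Again $\Pair(S,T)=\emptyset$.
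\end{example}

\subsection{Primitively Generated Hopf Algebras}

Let $(H,X,Y)$ be a commuting triple in which $X$ and $Y$ are generated by Yetter--Drinfeld submodules $V$ and $W$ of primitive elements. By Lemma \ref{transport}, we may assume $Z=H$. By (G1), the subspaces $E_1=S[\Bbbk\oplus V]$ and $F_1=T[\Bbbk\oplus W]$ generate $E$ and $F$. By (\ref{layers}), $E_1/\Bbbk\cong V$ and $F_1/\Bbbk\cong W$, with
$$\varrho(e)=e\otimes1+1\otimes\bar e,\qquad\varrho(f)=f\otimes1+1\otimes\bar f,\qquad e\in E_1,\ f\in F_1.$$
A \emph{skew derivation} is an $H$-linear map $\partial\colon W\otimes E\to E$ such that
\begin{equation}\label{leibniz}
\partial(w\otimes ee')=\partial(w\otimes e)e'+(w^{(-1)}\tr e)\,\partial(w^{(0)}\otimes e').
\end{equation}
Skew derivations $\partial'\colon V\otimes F\to F$ are defined in the same way. Let $\Der(S,T)$ be the vector space of all $\mu\in\Hom_H(W\otimes V,\Bbbk)$ for which there are skew derivations $\partial,\partial'$ with
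$$\partial(w\otimes e)=\mu(w\otimes\bar e),\qquad\partial'(v\otimes f)=\mu\Psi_{V,W}(v\otimes\bar f),\qquad\forall e\in E_1,\ f\in F_1.$$

\begin{theorem}\label{affine}
Let $\psi\in\Glue(S,T)$. There is a bijection $\Der(S,T)\to\Glue(S,T)$, $\mu\mapsto\psi'$, determined by
\begin{equation}\label{shift}
\psi'(f\otimes e)=\psi(f\otimes e)+\mu(\bar f\otimes\bar e)\,1\otimes1,\qquad f\in F_1,\ e\in E_1.
\end{equation}
\end{theorem}
\begin{proof}
In $N$, we have $WX=XW$ and $YV=VY$. So by (G1), every gluing map sends $F_1\otimes E$ to $E\otimes F_1$ and $F\otimes E_1$ to $E_1\otimes F$. In particular, it sends $F_1\otimes E_1$ to $E_1\otimes F_1$ and is determined by this restriction. Composing the colinearity condition with the projections $N\to Y$ and $N\to X$ shows that the induced maps on quotients are
\begin{equation}\label{leading}
\Psi_{W,E}\colon W\otimes E\to E\otimes W,\qquad\Psi_{V,F}^{-1}\colon F\otimes V\to V\otimes F.
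\end{equation}
For $H$-linear maps $\partial\colon W\otimes E\to E$ and $\partial'\colon V\otimes F\to F$ vanishing on $W\otimes1$ and $V\otimes1$, define
\begin{align*}
\phi(f\otimes e)&=\psi(f\otimes e)+\partial(\bar f\otimes e)\otimes1&&\text{on }F_1\otimes E,\\
\phi'(f\otimes e)&=\psi(f\otimes e)+1\otimes\partial'\Psi_{V,F}^{-1}(f\otimes\bar e)&&\text{on }F\otimes E_1.
\end{align*}
By (\ref{leading}), the map $(m\otimes\ide)(\ide\otimes\phi)(\phi\otimes\ide)$ sends $f\otimes e\otimes e'$ to
$$\psi(f\otimes ee')+\bigl(\partial(\bar f\otimes e)e'+(\bar f^{(-1)}\tr e)\partial(\bar f^{(0)}\otimes e')\bigr)\otimes1.$$
So $\phi$ is compatible with the product of $E$ if and only if $\partial$ is a skew derivation. Similarly, after precomposing with $\Psi_{V,F\otimes F}$, one finds that $\phi'$ is compatible with the product of $F$ if and only if $\partial'$ is a skew derivation.

Let $\psi'$ be another gluing map. The morphism $\psi'-\psi$ in $\cC$ vanishes on $1\otimes E$ and on $F\otimes1$. On $F_1\otimes E$, it factors through $(F_1/\Bbbk)\otimes E$, whose coaction takes values in $X$. Hence its image there lies in $A_\psi[X]=E\otimes1$. Similarly, it maps $F\otimes E_1$ to $1\otimes F$. The restrictions of $\psi'$ are therefore of the form $\phi$ and $\phi'$, for skew derivations $\partial$ and $\partial'$. Comparing them on $F_1\otimes E_1$ gives (\ref{shift}) for a unique $\mu\in\Der(S,T)$.

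Conversely, let $\mu\in\Der(S,T)$. Then (\ref{shift}) defines a morphism $F_1\otimes E_1\to E_1\otimes F_1$ in $\cC$, because the coaction on $(F_1/\Bbbk)\otimes(E_1/\Bbbk)$ is trivial. Iterating it gives a twisting map of tensor algebras
$$\mathsf T(F_1)\otimes\mathsf T(E_1)\longrightarrow\mathsf T(E_1)\otimes\mathsf T(F_1)$$
in $\cC$. The map $\phi$ extends (\ref{shift}) and is compatible with the product of $E$, so this twisting map descends along $\mathsf T(E_1)\to E$. Using $\phi'$, it also descends along $\mathsf T(F_1)\to F$. It thus induces a twisting map $F\otimes E\to E\otimes F$ in $\cC$, which is a gluing map by Lemma \ref{inC}.
\end{proof}

Primitively generated Hopf algebras are connected. Combining Theorem \ref{mainthm}, Proposition \ref{existence}, and Theorem \ref{affine} therefore gives the following.

\begin{corollary}
Let $\operatorname{char}\Bbbk=0$, let $H$ be semisimple and quasitriangular, and let $B,C$ be primitively generated. Then restriction maps $H^2(\Drin_H(C,B),\Bbbk)$ onto the set of isomorphism classes of compatible pairs. The fiber over $[S,T]$ is the set of $\Aut(S,T)$-orbits in an affine space over $\Der(S,T)$, the latter being formed for the triple $(K,X_Z,Y_Z)$.
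\end{corollary}

\subsection{Quantum Group Examples}

Let $(I,\cdot)$ be a Cartan datum, with $a_{ij}=2\,i\cdot j/i\cdot i$ and Kac--Moody algebra $\fr g$. Let $\Gamma$ be an abelian group with elements $g_i$ and characters $\chi_i\in\widehat\Gamma=\Hom(\Gamma,\Bbbk^\times)$ such that $\chi_j(g_i)=q^{i\cdot j}$. In $\YD{\Bbbk\Gamma}$, let $V$ have a basis $x_i$ of degree $g_i$ and weight $\chi_i$, and let $W$ have a basis $y_i$ of degree $g_i$ and weight $\chi_i^{-1}$. Let $U^+$ and $U^-$ be the quotients of $\mathsf T(V)$ and $\mathsf T(W)$ by the quantum Serre elements, which are primitive. We consider two cases.

\begin{enumerate}
\item[(A)] The parameter $q\in\Bbbk^\times$ is not a root of unity. Put $\cO^\pm=\Bbbk$.
\item[(B)] We have $\Bbbk=\mC$, and $\fr g$ is finite-dimensional simple with set of roots $\Phi$ and $\min_i i\cdot i=2$. The order $\ell$ of $q$ is odd, greater than $7$, and prime to $3$ in type $G_2$. The group is $\Gamma=(\mZ/\ell)^I$ with basis $g_i$. Let $\cO^\pm\subseteq U^\pm$ be generated by the $\ell$-th powers of the root vectors.
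\end{enumerate}
In case (B), $\cO^\pm$ is a central braided Hopf subalgebra with trivial action and coaction. It is a polynomial algebra in $|\Phi|/2$ variables, over which $U^\pm$ is free of finite rank \cite[Theorem 2.6]{AS}.

Let $X,Y$ be the quotients of $U^+,U^-$ by the ideals generated by $\cO^\pm\cap\ker\eps$. Then $(\Bbbk\Gamma,X,Y)$ is a commuting triple. The quantum group $U_q(\fr g)$ in case (A), and $u_q(\fr g)$ in case (B), is a cocycle deformation of the pointed Hopf algebra $D_0$ \cite[Theorem 4.3, Section 7, and Appendix]{Mas}. So its second cohomology space is $\Gal(D_0)$.

For $\alpha\in H^2(\Gamma,\Bbbk^\times)$, put $b_\alpha(g,h)=\alpha(g,h)\alpha(h,g)^{-1}$ and
$$I_\alpha=\{(i,j)\in I\times I\mid\chi_i\chi_j^{-1}\,b_\alpha(-,g_ig_j)=1\}.$$
Let $\chi\in\widehat\Gamma$ act on $\Bbbk^{I_\alpha}$ by $\mu_{ij}\mapsto\chi(g_ig_j)\mu_{ij}$.

\begin{theorem}\label{qgroups}
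In cases (A) and (B), respectively, there are bijections
$$H^2(U_q(\fr g),\Bbbk)\cong\coprod_{\alpha}\Bbbk^{I_\alpha}/\widehat\Gamma,\qquad H^2(u_q(\fr g),\mC)\cong\mC^\Phi\times\coprod_{\alpha}\mC^{I_\alpha}/\widehat\Gamma,$$
where $\alpha$ runs over $H^2(\Gamma,\Bbbk^\times)$.
\end{theorem}

For an invertible Cartan matrix, case (A) corresponds to the classification in \cite[Section 7]{Mas}. The existence of the cleft objects in case (B) is also known from the theory of liftings \cite{Mas,AG}. We include the theorem to show how the lists, with their isomorphism relation, follow from the results above.

\begin{proof}
The $\Bbbk\Gamma$-Galois objects are the twisted group algebras $Z=\Bbbk_\alpha\Gamma$, and $K=\Bbbk\Gamma$. The functor $(-)_Z$ keeps degrees, multiplies the weights in degree $h$ by $b_\alpha(-,h)$, and twists products by $\alpha$ \cite[Section 1.3]{Mas}. Fix $\alpha$ and apply Lemma \ref{transport}. We drop the subscript $Z$ and classify the data with trivial Cartan part. The stated properties of $\cO^\pm$ persist, as these algebras lie in trivial degree.

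\emph{The Borel parts.} The element $g_i$ acts on $x_i$ by $q^{i\cdot i}\neq1$. So $x_i$ has a unique lift $e_i\in E_1$ which is a weight vector. These lifts define a morphism $\mathsf T(V)\to E$ of algebras in $\cC$. A Serre element is primitive and vanishes in $X$, so its image is coinvariant, hence a scalar. If its degree is $\nu=(1-a_{ij})i+j$, then $g_i^{1-a_{ij}}g_j$ acts on it by $q^{\nu\cdot\nu}$, since $b_\alpha$ is alternating. Here,
$$\nu\cdot\nu=(1-a_{ij})\,i\cdot i+j\cdot j$$
is positive and even, and is at most $14$ in case (B). So $q^{\nu\cdot\nu}\neq1$, and the scalar is zero.

We obtain a morphism $U^+\to E$. The subalgebra $\cO^+$ is $X$-coinvariant, so it maps to $\Bbbk$ by a character $\xi$. For any character $\xi$ of $\cO^+$, put $E_\xi=U^+/(z-\xi(z)\mid z\in\cO^+)$. Then $E_\xi\rtimes\Bbbk\Gamma$ is $P$-Galois. This is clear in case (A). In case (B), its canonical map is surjective, because that of $U^+\rtimes\Bbbk\Gamma$ is, and its dimension is $\dim P$. By (G1), $E\cong E_\xi$. In the same way, $F\cong F_\zeta$ for a character $\zeta$ of $\cO^-$, with generators $f_j$. The pairs $(\xi,\zeta)$ form a point in case (A), and $\mC^\Phi$ in case (B).

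\emph{The gluing maps.} The ideals defining $E_\xi$ and $F_\zeta$ are Yetter--Drinfeld submodules. So $\Psi_{U^-,U^+}$ descends to a gluing map. We claim that $\Der(S,T)$ is all of $\Hom_\Gamma(W\otimes V,\Bbbk)=\Bbbk^{I_\alpha}$. Let $p\colon U^+\to V$ be the projection onto degree one. Given $\mu$, define
$$\partial(w\otimes x)=\mu(w\otimes p(x_{[1]}))\,x_{[2]},\qquad x\in U^+.$$
Naturality of $\Psi_{U^+,-}$ with respect to $\mu$, together with $\Psi_{U^+,W}\Psi_{W,U^+}=\ide$, gives
$$(\mu\otimes\ide)(\ide\otimes\Psi_{U^+,V})=(\ide\otimes\mu)(\Psi_{W,U^+}\otimes\ide).$$
With the bialgebra axiom, this yields (\ref{leibniz}). Since $\cO^+$ is a subcoalgebra and $p(\cO^+)=0$, the map $\partial$ vanishes on $W\otimes\cO^+$ and descends to $E_\xi$. The same construction gives $\partial'$. By Theorem \ref{affine}, the gluing maps are therefore given by
$$f_je_i=q^{i\cdot j}b_\alpha(g_j,g_i)\,e_if_j+\mu_{ij},$$
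where $\mu\in\Bbbk^{I_\alpha}$ is arbitrary and $\mu_{ij}=0$ outside $I_\alpha$.

\emph{Isomorphisms.} An isomorphism of compatible pairs acts on $\Bbbk\Gamma$ by $g\mapsto\chi(g)g$ for some $\chi\in\widehat\Gamma$, so it preserves weights. As $\rho(e_i)=e_i\otimes1+g_i\otimes x_i$, uniqueness of the lifts shows that it sends $e_i$ to $\chi(g_i)e_i$, and likewise $f_j$ to $\chi(g_j)f_j$. This rescaling fixes $\cO^\pm$. Hence $(\xi,\zeta)$ is an invariant of the pair, and every $\chi$ defines an automorphism. Thus $\Aut(S,T)=\widehat\Gamma$, with the stated orbits on the parameters $\mu$. Proposition \ref{glueprop} completes the proof.
\end{proof}

\begin{example}
For $u_q(\fr{sl}_3)$, the class $\alpha$ is determined by the $\ell$-th root of unity $s=b_\alpha(g_1,g_2)$. The set $I_\alpha$ is $\{(1,1),(2,2)\}$ for $s=1$, it is $\{(1,2)\}$ for $s=q^{-3}$, it is $\{(2,1)\}$ for $s=q^3$, and it is empty otherwise. The orbits are parametrized by the powers $\mu_{ij}^\ell$. Hence $H^2(u_q(\fr{sl}_3),\mC)$ is the disjoint union of one copy of $\mC^8$, two copies of $\mC^7$, and $\ell-3$ copies of $\mC^6$.
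\end{example}

\end{document}
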